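# The critical point of spread-out lattice trees and lattice animals without the lace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamoto and Sakai used the lace expansion to prove that the critical point of spread-out lattice trees and lattice animals is $1/e+CL^{-d}+O(L^{-d-1})$ for $d>8$, with explicit constants $C$. We give a short, self-contained proof that treats both models at once. It uses only subcritical estimates, supermultiplicativity and convexity. It works for every $d\ge5$, which is the whole range in which the constants are finite.

## 1. Introduction

Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and write $o$ for the origin. For large $L\in\mathbb N$ let
$$\Lambda=\{x\in\mathbb Z^d:0<\|x\|\le L\},\qquad \Omega=|\Lambda|,\qquad D=\Omega^{-1}\mathbf 1_\Lambda ,$$
and join $x,y\in\mathbb Z^d$ by an edge $xy$ when $x-y\in\Lambda$. A *lattice animal* is a finite connected subgraph $A=(V_A,E_A)$, possibly a single vertex. A *lattice tree* is an animal without cycles.

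We use the word *cluster* for a tree in the tree model and for an animal in the animal model. Put $\alpha=0$ for trees and $\alpha=1$ for animals. With $z=p/\Omega$, the one-point function and the susceptibility are the sums over clusters
$$g_p=\sum_{A\ni o}z^{|E_A|},\qquad \chi_p=\sum_{A\ni o}|V_A|\,z^{|E_A|}.$$
Since $1\le|V_A|\le|E_A|+1$, these series in $p$ have the same radius of convergence, the *critical point* $p_c$. A cluster containing $o$ with $m$ edges is the trace of a $2m$-step walk from $o$, so $p_c>0$.

Let $U$ be the uniform probability density on $\{x\in\mathbb R^d:\|x\|\le1\}$.

**Theorem 1.** *Let $d\ge5$. For both models, as $L\to\infty$,*
$$p_c=\frac1e+\left(\sum_{n\ge2}\frac{n+1}{2e}\,U^{*n}(o)-\frac{\alpha}{2e^2}\sum_{n\ge3}U^{*n}(o)\right)L^{-d}+O(L^{-d-1}).$$

### Previous results

Penrose [12] proved $p_c=1/e+O(L^{-2d/7}\log L)$ in all dimensions. Kawamoto and Sakai [7] proved Theorem 1 for $d>8$. Their work followed analogous results of van der Hofstad and Sakai [6] for other spread-out models, and the $1/d$ expansion of Mejía Miranda and Slade [11] for nearest-neighbour trees and animals.

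The proof in [7] is the only one I know of. It imports from the lace expansion [4, 5] bounds on the expansion coefficients, the decay of the critical two-point function, and the estimate $\chi_p\asymp(p_c-p)^{-1/2}$. With these, and an analysis of the first coefficient, it shows that $p_c$ is close to the solution of $pg_p=1$. It then evaluates $g_p$ at that point by repeated inclusion–exclusion, with a further argument for animals.

Duminil-Copin, Markar, Panis and Slade [3] recently proved mean-field behaviour of spread-out lattice trees in $d>8$ without the lace expansion. Their general estimate of the critical point has error $O(L^{-d})$, so it does not identify the constant.

### What is new

The proof below uses no lace expansion, no critical exponent and no bound on the critical two-point function. The cases $5\le d\le8$ appear to be new. For $d\le4$ the first series in Theorem 1 diverges.

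Put $u=pg_p$. The proof has two steps.

1. We switch on the edges at the origin gradually. The derivative of the logarithm of the one-point function then involves only two independent clusters. For $u<1$, a first and a second moment give
$$\log p=\log u-u+\Phi+\text{error},$$
with an explicit $\Phi$ (Proposition 4). Animals contribute one extra term.

2. The function $\log u-u$ has a quadratic maximum at $u=1$. So $du/d\log p$ grows by a constant factor across a very short interval of values of $\log p$, just below $-1+\Phi$. This derivative is log-convex in $\log p$, so it keeps growing at least at that exponential rate. Supermultiplicativity bounds it polynomially, so $p_c$ must be close by (Proposition 6).

The second step replaces all the lace-expansion input.

Several ingredients are borrowed, and all are proved here in the form needed. Lemma 2 is a tree-graph inequality [1, 2], and Lemma 5 is a version of the classical divergence of $\chi_p$. Comparing the two-point function with a random walk, by a union bound along the backbone, is done for trees at $u=1$ in [7, Lemma 3.3]. The concatenation argument is due to Klarner [9] and Klein [10]. The interpolation is in the spirit of Kirkwood's coupling parameter [8]. Estimates like Lemma 7 are standard; see [6].

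## 2. Comparison with a random walk

In Sections 2 and 3, fix $0<p<p_c$, write $g=g_p$, and assume $u=pg<1$.

Let $\delta$ be the indicator of $o$, and let $\langle f,h\rangle=\sum_x f(x)h(x)$. Define the even, nonnegative, summable functions
$$J=uD=zg\,\mathbf 1_\Lambda,\qquad G=\sum_{n\ge0}J^{*n},\qquad H=G-\delta=J*G,\qquad B=G*G=\sum_{n\ge0}(n+1)J^{*n}.$$
Thus $G(y)$ is the sum of $(zg)^{|\omega|}$ over all walks $\omega$ from $o$ to $y$, where $|\omega|$ is the number of steps. All errors will be bounded in terms of
$$\Delta=\sum_{n\ge1}(n+1)^2\,\|J^{*n}\|_\infty .$$

For $s\in[0,1]$ let
$$Z(s)=\sum_{A\ni o}s^{\deg_A(o)}z^{|E_A|}.$$
This is a polynomial in $s$, with $Z(0)=1$ and $Z(1)=g$. Let $R^s$ be the random cluster that equals $A\ni o$ with probability $s^{\deg_A(o)}z^{|E_A|}/Z(s)$, and put
$$\rho_s(y)=\mathbb P(y\in R^s).$$

**Lemma 2.** *For every lattice tree $T\ni o$,*
$$\mathbb P(T\subset R^s)\le s^{\deg_T(o)}(zg)^{|E_T|}.$$

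*Proof.* Order $V_T$ with $o$ first. Given a cluster $A\supset T$, delete the edges of $T$. Every remaining component meets $V_T$; assign it to the first vertex of $T$ that it contains. To every other $v\in V_T$ assign the one-vertex cluster $\{v\}$.

This gives clusters $A_v\ni v$, for $v\in V_T$, whose edge sets partition $E_A\setminus E_T$. They determine $A$, and $\deg_A(o)=\deg_T(o)+\deg_{A_o}(o)$. Summing over the $A_v$ without constraints bounds the total weight of the clusters $A\supset T$ by $s^{\deg_T(o)}z^{|E_T|}Z(s)\,g^{|E_T|}$. ∎

A cluster containing $o,y,y'$ contains a tree made of three edge-disjoint paths, possibly of length zero, from some vertex $w$ to these three points. Hence
$$\mathbb P(y,y'\in R^s)\le\sum_w G(w)\,G(y-w)\,G(y'-w).\tag{1}$$

**Lemma 3.** *Let $F=B*(HB)$, where $HB$ is the pointwise product. Then*
$$0\le\delta+sH-\rho_s\le F\qquad\text{and}\qquad\langle H,F\rangle\le\Delta^2 .$$

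*Proof.* Summing Lemma 2 over self-avoiding paths from $o$ to $y$ gives $\rho_s\le\delta+sH\le G$.

For the lower bound on $\rho_s(y)$, take a walk $\omega=(\omega_0,\dots,\omega_n)$ from $o$ to $y$ with $n\ge1$, and pairwise vertex-disjoint clusters $A_i\ni\omega_i$. Joining them by the edges of $\omega$ produces a cluster in which those edges are bridges. In either model, $\omega$ is then the only self-avoiding path from $o$ to $y$, so the cluster determines $\omega$ and the $A_i$. Therefore
$$\rho_s(y)\ge\delta(y)+s\sum_{\substack{\omega:\,o\to y\\|\omega|\ge1}}(zg)^{|\omega|}\;\mathbb P\big(A_0,\dots,A_{|\omega|}\text{ are pairwise disjoint}\big).$$
Here the $A_i$ are independent, $A_0$ is distributed as $R^s$, and $A_i$ as $\omega_i+R^1$ for $i\ge1$. (For $y=o$ all these probabilities vanish.)

The probability that $A_i$ meets $A_j$ is at most $\sum_wG(w-\omega_i)G(w-\omega_j)=B(\omega_j-\omega_i)$. A union bound over $i<j$, with $a=\omega_i$ and $b=\omega_j$, gives
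$$\delta(y)+sH(y)-\rho_s(y)\le\sum_{a,b}G(a)\,H(b-a)B(b-a)\,G(y-b)=F(y).$$

Finally, $H*B=\sum_{n\ge1}\binom{n+1}2J^{*n}$ is bounded by $\Delta$, so
$$\langle H,F\rangle=\langle H*B,\,HB\rangle\le\|H*B\|_\infty\,(H*B)(o)\le\Delta^2.\qquad∎$$

## 3. An equation for the one-point function

**Proposition 4.** *Define*
$$\Phi(u,g)=\sum_{n\ge2}\frac{n+1}2\,u^nD^{*n}(o)-\frac{\alpha}{2g}\sum_{n\ge3}u^nD^{*n}(o).$$
*If $0<p<p_c$ and $u=pg<1$, then*
$$|\log g-u+\Phi(u,g)|\le8\Delta^2 .$$

*Proof.* Differentiating $Z(s)$ marks an edge $ox$ at the origin. Delete that edge.

- If it was a bridge, we obtain an arbitrary pair of vertex-disjoint clusters, one containing $o$ and the other containing $x$.
- Otherwise, which happens only for animals, we obtain an arbitrary cluster containing $o$ and $x$ but not the edge $ox$.

Let $N_x$ be the number of vertices shared by $R^s$ and an independent copy of $x+R^1$. We have shown the exact identity
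$$\frac{Z'(s)}{Z(s)}=u-\sum_xJ(x)\,\mathbb P(N_x\ge1)+\frac\alpha g\sum_xJ(x)\,\mathbb P(x\in R^s,\ ox\notin R^s).\tag{2}$$
To evaluate the first sum we use
$$0\le\mathbb EN_x-\mathbb P(N_x\ge1)\le\mathbb E[N_x(N_x-1)].$$

*First moment.* We have $\sum_xJ(x)\,\mathbb EN_x=\langle\rho_s,J*\rho_1\rangle$. By Lemma 3,
$$0\le\langle\delta+sH,H\rangle-\langle\rho_s,J*\rho_1\rangle\le\langle F,H\rangle+\langle G,J*F\rangle=2\langle H,F\rangle\le2\Delta^2 .$$
Since $J(o)=0$, the main term is
$$\langle\delta+sH,H\rangle=\sum_{n\ge2}\big(1+s(n-1)\big)J^{*n}(o).$$

*Second moment.* Applying (1) to both clusters gives
$$\sum_xJ(x)\,\mathbb E[N_x(N_x-1)]\le\sum_{w,w'}G(w)H(w')\sum_{y\ne y'}G(y-w)G(y-w')\,G(y'-w)G(y'-w').$$
The inner sum is at most $B(w-w')^2-\delta(w-w')$, because for $w=w'$ the omitted term $y=y'=w$ is at least $1$. Put $Q=B-\delta$. Since $G*H=\sum_{n\ge1}nJ^{*n}\le Q$, the right side is at most
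$$\langle Q,B^2-\delta\rangle=\sum_vQ(v)^3+2Q(o)^2 .$$

Clearly $Q(o)\le\Delta$. In the sum of cubes, expand each factor as $\sum_{n\ge1}(n+1)J^{*n}$. Sum the factor with the smallest index $l$ over $v$, using $\|J^{*l}\|_1\le1$, and bound the other two by their suprema:
$$\sum_vQ(v)^3\le3\sum_{m,n\ge1}(m+1)\|J^{*m}\|_\infty\,(n+1)\|J^{*n}\|_\infty\sum_{l=1}^{\min(m,n)}(l+1)\le3\Delta^2 .$$
The last step bounds the sum over $l$ by $(m+1)(n+1)$. So the second moment contributes an error of at most $5\Delta^2$.

*The cycle term.* For $x\in\Lambda$,
$$s(H-J)(x)-F(x)\le\mathbb P(x\in R^s,\ ox\notin R^s)\le s(H-J)(x).$$
The upper bound is Lemma 2 summed over paths of length at least two. The lower bound follows from Lemma 3 and the bound $\mathbb P(ox\in R^s)\le sJ(x)$ of Lemma 2. Now $\langle J,H-J\rangle=\sum_{n\ge3}J^{*n}(o)$, while $g\ge1$ and $\langle J,F\rangle\le\langle H,F\rangle\le\Delta^2$.

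Substituting the three estimates into (2), we get
$$\left|\frac{Z'(s)}{Z(s)}-u+\sum_{n\ge2}\big(1+s(n-1)\big)J^{*n}(o)-\frac{\alpha s}{g}\sum_{n\ge3}J^{*n}(o)\right|\le8\Delta^2 .$$
Integrate over $s\in[0,1]$. ∎

## 4. Locating the critical point

We now let $p$ vary. The function $u(p)=pg_p$ is continuous and strictly increasing on $[0,p_c)$, and $u(0)=0$.

**Lemma 5.** *The function $u$ takes every value in $(0,1)$ on $(0,p_c)$.*

*Proof.* Suppose instead that $u\le1-2\eta$ on $(0,p_c)$ for some $\eta>0$. Let $\tilde g$, $\tilde\chi$ and $\tilde u=p\tilde g$ be the polynomials obtained by keeping only clusters with at most $\ell$ edges.

The proof of Lemma 2 only cuts clusters into smaller ones. So the clusters containing a given $n$-step self-avoiding path from $o$ contribute at most $z^n\tilde g^{\,n+1}$ to $\tilde g$. Summing over paths gives $\tilde\chi\le\tilde g/(1-\tilde u)$ whenever $\tilde u<1$.

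Since $|E_A|+1\le\Omega|V_A|$, we also have $\tilde u'\le\Omega\tilde\chi$. Hence $\tilde u'(p)\le\Omega/(\eta p_c)$ as long as $p\ge p_c$ and $\tilde u(p)\le1-\eta$. As $\tilde u(p_c)\le1-2\eta$, it follows that $\tilde u\le1-\eta$ at $p=p_c(1+\eta^2/\Omega)$, for every $\ell$. So $g_p$ is finite at some $p>p_c$, a contradiction. ∎

The next proposition says that if $u$ behaves like $1-\sqrt{2(a-\log p)}$ at just three points, then $\log p_c$ is close to $a$.

**Proposition 6.** *Let $0<\varepsilon\le1/6$, and define $t_1,t_2,t_3<\log p_c$ by $u(e^{t_j})=1-j\varepsilon$. Suppose that $a\in\mathbb R$ satisfies*
$$\left|t_j-a+\tfrac12j^2\varepsilon^2\right|\le\tfrac1{10}\varepsilon^2\qquad(j=1,2,3).\tag{3}$$
*Then $|\log p_c-a|\le C\varepsilon^2\log(\Omega/\varepsilon)$, where $C$ is an absolute constant.*

*Proof.* Put $t_c=\log p_c$ and $f(t)=\frac{d}{dt}u(e^t)$ for $t<t_c$. This function is a sum of exponentials $e^{nt}$, $n\ge1$, with nonnegative coefficients. It is therefore increasing and, by Hölder's inequality, log-convex.

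*A polynomial upper bound.* Let $b_n$ be the number of clusters with $n-1$ edges, up to translation. We claim that $b_mb_n\le b_{m+n}$.

Order $\mathbb Z^d$ lexicographically and fix $x_0\in\Lambda$ with $x_0>o$. Take clusters $A$ and $A'$ with $m-1$ and $n-1$ edges. Let $v$ be the last vertex of $A$. Translate $A'$ so that its first vertex is $v+x_0$, and add the edge from $v$ to $v+x_0$. The result is a cluster with $m+n-1$ edges. It determines the pair, because $V_A$ is the longest initial segment of its vertex set that spans at most $m-1$ edges. This proves the claim.

For $p<p_c$ we get $\sum_{k\ge1}(b_nz^n)^k\le\sum_{k\ge1}b_{kn}z^{kn}\le zg_p<\infty$. Hence $b_n(p_c/\Omega)^n\le1$, and in particular $p_c<\infty$. A cluster with $n-1$ edges has at most $n$ translates containing $o$. So for $0<h\le1$,
$$f(t_c-h)\le\Omega\sum_{n\ge1}n^2\,b_n(p_c/\Omega)^n\,e^{-nh}\le\Omega\sum_{n\ge1}n^2e^{-nh}\le16\,\Omega\,h^{-3}.\tag{4}$$

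*An exponential lower bound.* By (3),
$$t_1-t_2\le1.7\,\varepsilon^2,\qquad t_2-t_3\ge2.3\,\varepsilon^2,\qquad t_1-t_3\le4.2\,\varepsilon^2 .$$
The increasing function $f$ has integral $\varepsilon$ over each of $[t_3,t_2]$ and $[t_2,t_1]$. Therefore
$$f(t_1)\ge\frac1{1.7\,\varepsilon}\ge1,\qquad f(t_3)\le\frac1{2.3\,\varepsilon}.$$
The mean slope of $\log f$ on $[t_3,t_1]$ is thus at least $\log(23/17)/(4.2\,\varepsilon^2)\ge1/(15\varepsilon^2)$. By convexity,
$$\log f(t)\ge\frac{t-t_1}{15\,\varepsilon^2}\qquad(t_1\le t<t_c).\tag{5}$$

Either $t_c-\varepsilon^2<t_1$, or we can compare (4) and (5) at $t=t_c-\varepsilon^2$. In both cases
$$0<t_c-t_1\le\varepsilon^2+15\,\varepsilon^2\log(16\,\Omega\,\varepsilon^{-6}).$$
Since $|t_1-a|\le\varepsilon^2$, the proposition follows. ∎

## 5. Proof of Theorem 1

From now on, constants depend only on $d$ and the norm, and $\beta=L^{-d}$. We need one standard fact about the random walk. Since the norm is arbitrary, we include its proof in the Appendix.

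**Lemma 7.** *For $d\ge1$ and all large $L$,*
$$\|D^{*n}\|_\infty\le C\beta\,n^{-d/2}\quad(n\ge1),\qquad\quad|D^{*n}(o)-\beta\,U^{*n}(o)|\le\frac{C\beta}{L}\,n^{-d/2}\quad(n\ge2).$$

Let $d\ge5$ and put $\varepsilon=K\beta^{2/3}$, where the constant $K\ge1$ is chosen below. Until then, implied constants do not depend on $K$. Take $L$ so large that $\varepsilon\le1/6$.

For $j\in\{1,2,3\}$, Lemma 5 provides $p=e^{t_j}<p_c$ with $u=1-j\varepsilon$. At this point, the bound $\|D^{*n}\|_\infty\le C\beta n^{-5/2}$ gives $\Phi(u,g)=O(\beta)$ and
$$\Delta\le C\beta\sum_{n\ge1}n^{-1/2}e^{-n\varepsilon}=O(\beta\varepsilon^{-1/2}),\tag{6}$$
$$\sum_{n\ge2}(n+1)(1-u^n)D^{*n}(o)\le C\beta\sum_{n\ge1}n^{-3/2}\min(1,3n\varepsilon)=O(\beta\varepsilon^{1/2}).\tag{7}$$

Since $\beta\le\varepsilon$, Proposition 4 first shows that $\log g=1+O(\varepsilon)$, so $1/g=1/e+O(\varepsilon)$. Together with (7), this gives
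$$\Phi(u,g)=\Phi(1,e)+O(\beta\varepsilon^{1/2}).$$
Now $t_j=\log u-\log g$, and $\log u-u=-1-\frac12j^2\varepsilon^2+O(\varepsilon^3)$. Using Proposition 4 again,
$$t_j=-1+\Phi(1,e)-\tfrac12j^2\varepsilon^2+O\big(\varepsilon^3+\beta\varepsilon^{1/2}+\beta^2\varepsilon^{-1}\big).\tag{8}$$

The error in (8) is $O\big((\varepsilon+K^{-3/2}+K^{-3})\,\varepsilon^2\big)$. Fix $K$ sufficiently large. Then (3) holds with $a=-1+\Phi(1,e)$ for all large $L$, and Proposition 6 gives
$$\log p_c=-1+\Phi(1,e)+O(\beta^{4/3}\log L).$$
Exponentiating, and using $\Phi(1,e)=O(\beta)$, we obtain
$$p_c=\frac1e+\sum_{n\ge2}\frac{n+1}{2e}D^{*n}(o)-\frac{\alpha}{2e^2}\sum_{n\ge3}D^{*n}(o)+O(L^{-4d/3}\log L).\tag{9}$$

The error is $O(L^{-d-1})$ because $4d/3>d+1$. By Lemma 7, replacing each $D^{*n}(o)$ by $L^{-d}U^{*n}(o)$ costs $O\big(L^{-d-1}\sum_nn^{1-d/2}\big)=O(L^{-d-1})$. This proves Theorem 1. ∎

**Remark.** For $d\ge7$, Lemma 7 improves the bounds in (6) and (7) to $O(\beta)$ and $O(\beta\varepsilon)$. The error in (8) becomes $O(\varepsilon^3+\beta\varepsilon+\beta^2)$, so we may take $\varepsilon=K\beta$, and the error in (9) becomes $O(L^{-2d}\log L)$. For $d>8$, the argument of [7] gives this intermediate formula without the logarithm. The difference does not affect Theorem 1, whose error term comes from replacing $D$ by $U$.

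## Appendix. Proof of Lemma 7

Let $\mathcal B$ be the unit ball of the norm and $v$ its volume. Consider the union of the cubes of side $1/L$ centred at the points of $\Lambda/L$. Once the cube at the origin is added, this union lies between $(1-C/L)\mathcal B$ and $(1+C/L)\mathcal B$. So $\Omega=vL^d(1+O(1/L))$, and the uniform density $U_L$ on the union satisfies $\|U_L-U\|_1\le C/L$.

Since $\|D\|_\infty=D^{*2}(o)=1/\Omega$ and $U^{*2}(o)=1/v$, this proves the first bound for $n=1$ and the second for $n=2$.

Use hats for Fourier transforms and $|k|$ for the Euclidean norm. Put $\mu(k)=\min(|k|^2,1)$ and $\varphi=\hat U$. Let $\varphi_L(k)=\hat D(k/L)$ on the box $[-\pi L,\pi L]^d$, and let $\varphi_L=0$ outside it. We claim that
$$|\varphi_L-\varphi|\le C\mu/L\quad\text{on }\mathbb R^d.\tag{10}$$

Each line parallel to $k$ meets $\mathcal B$ in an interval. Integrating along these lines first gives $|\varphi(k)|\le C/(1+|k|)$, which proves (10) outside the box. Inside the box, $\hat U_L=\varphi_L\psi$, where
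$$\psi(k)=\prod_{i=1}^d\frac{\sin(k_i/2L)}{k_i/2L},\qquad(2/\pi)^d\le\psi\le1,\qquad1-\psi\le C|k|^2/L^2 .$$
The densities $U_L$ and $U$ are even and have uniformly bounded supports, so
$$|\hat U_L(k)-\varphi(k)|=\left|\int(1-\cos k\cdot y)\,(U_L-U)(y)\,dy\right|\le C\mu(k)/L .$$
Hence $|\varphi_L-\varphi|\le\psi^{-1}\big(|\hat U_L-\varphi|+(1-\psi)|\varphi|\big)\le C\mu/L$ inside the box. This proves (10).

There is $c>0$ with $|\varphi|\le1-2c\mu$. Near the origin this is Taylor's theorem. Elsewhere it holds because $|\varphi|$ is continuous, is less than $1$, and tends to $0$ at infinity. By (10), $M=\max(|\varphi|,|\varphi_L|)$ satisfies $M\le e^{-c\mu}$ for large $L$. Also $\int M^2\le C$ by Parseval's identity. Splitting at $|k|=1$, we get for $n\ge2$ and $r\in\{0,1\}$
$$\int\mu^rM^n\,dk\le\int|k|^{2r}e^{-cn|k|^2}dk+e^{-c(n-2)}\int M^2\,dk\le Cn^{-d/2-r}.$$

Fourier inversion now gives $\|D^{*n}\|_\infty\le\beta\int M^n\,dk\le C\beta n^{-d/2}$ for $n\ge2$. For $n\ge3$ it gives
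$$|\beta^{-1}D^{*n}(o)-U^{*n}(o)|\le\int|\varphi_L^n-\varphi^n|\,dk\le\frac{Cn}{L}\int\mu M^{n-1}\,dk\le\frac CL\,n^{-d/2}.\qquad∎$$

## References

1. M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, *J. Stat. Phys.* 36 (1984).
2. A. Bovier, J. Fröhlich and U. Glaus, Branched polymers and dimensional reduction, in *Critical Phenomena, Random Systems, Gauge Theories* (Les Houches 1984), North-Holland, 1986.
3. H. Duminil-Copin, A. Markar, R. Panis and G. Slade, A random walk approach to high-dimensional critical phenomena, arXiv:2605.21438 (2026).
4. T. Hara, R. van der Hofstad and G. Slade, Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models, *Ann. Probab.* 31 (2003).
5. T. Hara and G. Slade, On the upper critical dimension of lattice trees and lattice animals, *J. Stat. Phys.* 59 (1990).
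6. R. van der Hofstad and A. Sakai, Critical points for spread-out self-avoiding walk, percolation and the contact process above the upper critical dimensions, *Probab. Theory Related Fields* 132 (2005).
7. N. Kawamoto and A. Sakai, Spread-out limit of the critical points for lattice trees and lattice animals in dimensions $d>8$, *Combin. Probab. Comput.* 33 (2024); arXiv:2205.09451.
8. J. G. Kirkwood, Statistical mechanics of fluid mixtures, *J. Chem. Phys.* 3 (1935).
9. D. A. Klarner, Cell growth problems, *Canad. J. Math.* 19 (1967).
10. D. J. Klein, Rigorous results for branched polymer models with excluded volume, *J. Chem. Phys.* 75 (1981).
11. Y. Mejía Miranda and G. Slade, Expansion in high dimension for the growth constants of lattice trees and lattice animals, *Combin. Probab. Comput.* 22 (2013).
12. M. D. Penrose, Self-avoiding walks and trees in spread-out lattices, *J. Stat. Phys.* 77 (1994).
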